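# Two-Choice Linear Probing with One Eviction per Insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azarmehr, Bender, Kuszmaul and Silver recently showed that ordered linear probing with two hash functions can support $O(1)$ expected-time queries and $O(\epsilon^{-1/2})$ expected-time insertions at every load factor $1-\epsilon$, up to a completely full table. We give a simpler proof. Our algorithm keeps the free slots on a grid and evicts at most one key per insertion, and its analysis takes three short lemmas. We also give short, independent proofs of their two upper bounds for tables without evictions.

## 1 Introduction

A **linear-probing hash table** stores each key in an array of $n$ slots, at or after the slot named by its hash. At load factor $1-\epsilon$ the keys cluster into long runs. An insertion then costs $\Theta(\epsilon^{-2})$ in expectation [Knu63], and a query costs $\Theta(\epsilon^{-1})$ even if the runs are kept sorted [AK74].

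Azarmehr, Bender, Kuszmaul and Silver [ABKS26] asked what changes when each key may use either of two hashes. They proved three upper bounds. The strongest, Theorem 1.3 below, is the one we call the main theorem. We reprove all three, and the main theorem needs only Sections 3 and 6.

**The greedy strategy.** The greedy strategy uses whichever hash reaches a free slot sooner. In [ABKS26] it is shown to beat one hash by an unspecified power of $\epsilon$. We obtain an explicit power.

**Theorem 1.1.** *If $\epsilon^{-1}=n^{o(1)}$, then greedy two-choice linear probing has expected insertion time $O(\epsilon^{-1.97})$ and expected query time $O(\epsilon^{-0.97})$ at load factor $1-\epsilon$.*

The original proof alternates between balanced and imbalanced states, and needs truncation and concentration bounds. We use one potential, whose expected growth is controlled at every step.

**Logarithmic queries without evictions.** A non-greedy choice does better, even if it is never revised.

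**Theorem 1.2.** *There is a two-choice linear-probing table without evictions that, at any load factor $1-\epsilon<1$, has expected query time $O(1+\log\epsilon^{-1})$ and amortized expected insertion time $O(\epsilon^{-1})$.*

The original proof assumes $\epsilon^{-1}=n^{o(1)}$ and tracks dependent events in a tree of blocks. We let each round of insertions cancel the fluctuations of the previous round, so that the analysis telescopes.

**Constant-time queries with evictions.** An **eviction** switches a stored key to its other hash.

**Theorem 1.3 (main theorem).** *There is a two-choice linear-probing table in which every query, positive or negative, takes $O(1)$ expected time at every load factor, including $1$. An insertion at load factor $1-\epsilon$ takes $O(\epsilon^{-1/2})$ expected time and evicts at most one key.*

The bound of one eviction is new. We keep three ideas from [ABKS26]:

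- a first phase that uses only $h_1$;
- a set of about $\epsilon^{-1/2}$ target slots to the left of each free slot;
- randomizing the time of a rebuild to avoid amortization.

Their algorithm follows a recursive chain of evictions until a second hash hits a target. It must also maintain the target zones, which merge when free slots lie close together. We remove both features. An insertion *looks* at the second hashes of nearby keys and evicts only the first one that hits a target. The free slots are *moved* onto a grid, so their targets never overlap and one probe recognizes a target. We make no attempt to optimize constants.

## 2 Related Work

**Linear probing.** The runs of a linear-probing table evolve as a coalescent [CL02]. Section 4 starts from the description of greedy insertion in these terms given in [ABKS26]. Repositioning free slots at rebuilds is the idea behind graveyard hashing [BKK21]. Our scans are a form of parking in batches, which is studied in [BM05].

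**The power of two choices.** Dwivedi, Feldheim, Gurel-Gurevich and Ramdas [DFGR16] observed that two samples suffice to realize any density between $1/2$ and $3/2$, and used this to reduce discrepancy. Section 5 realizes such densities by the selection rule of [ABKS26]. It chooses them using the Lipschitz envelope of McShane [McS34].

**Hashing with reordering.** Moving one earlier key to make room for a new one goes back to Brent [Bre73]; see [Kus26] for an analysis. Farach-Colton, Krapivin and Kuszmaul [FKK26] achieve constant expected time for all operations in insertion-only open addressing. Their probe sequences follow trees, so their result does not give Theorem 1.3. They obtain per-key query bounds by passing the expensive placement to a nearly random victim, and our victim plays the same role.

## 3 Preliminaries

We use the model of [ABKS26]. The hash functions $h_1,h_2$ are independent and fully random, the operations are fixed in advance, and $n$ is large. We write $m=\epsilon n$ for the number of free slots before an operation.

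The table may keep $O(1)$ bits per slot and $O(1)$ further words. One bit per key $u$ records the hash $h(u)\in\{h_1(u),h_2(u)\}$ that it uses. (For the greedy strategy, [ABKS26] replaces this bit by a convention.)

To handle wraparound, we unroll the table into an $n$-periodic array. A key $u$ sits in a slot $\mathrm{pos}(u)\ge h(u)$, and $\mathrm{pos}(u)-h(u)$ is its **displacement**. The table is **ordered**: keys appear in increasing order of $h$, with ties broken by independent random priorities (extra hash bits).

A query for $u$ alternates between the two sequences $h_i(u),h_i(u)+1,\dots$. It abandons sequence $i$ on meeting a key $v$ with $h(v)>h_i(u)$. Thus a stored key is found in time $O(1+\text{displacement})$.

A table is **gapless** if no free slot lies between a key's hash and its position. A query in such a table also abandons a sequence at a free slot. The tables of Sections 4 and 5 are gapless. As in [ABKS26], the table with evictions is not.

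The **backlog** $D(j)$ is the number of intervals $[h(u),\mathrm{pos}(u)]$ that cover slot $j$. We use four immediate properties.

- **(B1)** $\sum_{j=1}^nD(j)$ is the total displacement plus the number of keys.
- **(B2)** Probing from $j$ meets exactly $D(j)$ keys before the first key with hash greater than $j$. It therefore takes time $O(1+D(j))$ if the table is gapless or has no two adjacent free slots.
- **(B3)** In a gapless table, let $f\ge j$ be the first free slot. The standard ordered insertion of a key with hash $j$ takes time $O(1+f-j)$ and adds one to $D$ on $[j,f]$.
- **(B4)** Swapping two keys that are out of order keeps both at or after their hashes and does not change $D$. So we may write a key with hash $j$ into any slot $f\ge j$ and restore order by swapping it with neighboring keys. If no two free slots are adjacent, this takes time $O(1+f-j+D(j))$.

A **run** consists of a free slot and the maximal stretch of occupied slots just before it.

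**Fact 3.1** ([Knu63, AK74]). *In single-choice ordered linear probing at a load factor bounded away from $1$, every operation takes $O(1)$ expected time, and the expected total displacement is $O(n)$.*

Indeed, a run of length $\ell$ receives $\ell-1$ hashes. By a Chernoff bound, the run containing a given key's hash has length $\ell$ with probability $O(\ell e^{-\Omega(\ell)})$.

## 4 Greedy Two-Choice Hashing

In this section we prove Theorem 1.1. Ties go to $h_1$. An insertion selects a run $A$ and fills its free slot, which merges $A$ with the next run $B$. The first lemma is from [ABKS26].

**Lemma 4.1.** *Given the run lengths and $A$, the run $B$ is uniform among the other $m-1$ runs.*

*Proof.* Name the $n$ initial runs in random order, and name a merged run by concatenating names. We claim that, given the history of the set of names, all cyclic orders of the runs are equally likely. This holds initially.

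The law of $A$ depends only on the lengths, so the claim survives conditioning on $A$, and $B$ is uniform. The orders in which $B$ follows $A$ correspond bijectively to the orders after the merge, which completes the induction. ∎

Given the table, let $S,S'$ be the lengths of the runs containing two independent uniform slots. Define
$$\Phi=\mathbb E S=\sum_R\frac{|R|^2}n,\qquad \Psi=\mathbb E\sqrt S=\sum_R\frac{|R|^{3/2}}n,\qquad \Gamma=\mathbb E S^2=\sum_R\frac{|R|^3}n.$$
Let $W=\Phi-\Psi^2$ be the variance of $\sqrt S$. When $W$ is large, the greedy choice slows the growth of $\Phi$. When $W$ is small, $\Psi^2$ grows slowly. We therefore track a combination of the two.

**Lemma 4.2.** *If $\epsilon^{-1}=n^{o(1)}$, then $\mathbb E\Phi=O(\epsilon^{-1.97})$ at load factor $1-\epsilon$.*

*Proof.* Condition on the run lengths. Let $a=|A|$ and $b=|B|$, and let $\Delta$ denote the change caused by one insertion.

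Suppose the two hashes fall in runs of lengths $s<s'$. The longer run can win only if its hash is in its last $s$ slots, and it then wins with probability $1/2$. Hence $a$ is stochastically dominated by $S$. With $t=\sqrt{s/s'}$, the conditional mean of $a$ is $s(3-t^2)/2\le s/t=\sqrt{ss'}$. The same bound holds if $s=s'$, so $\mathbb Ea\le\Psi^2$.

By Lemma 4.1, every nonnegative function $g$ satisfies
$$\mathbb E\,g(a,b)\le\frac n{m-1}\,\mathbb E\,\frac{g(a,S)}{S},\tag{1}$$
where $S$ is independent of $a$. Since $\Delta\Phi=2ab/n$ and $\Delta\Gamma=3ab(a+b)/n$, and $\Phi^2\le\Gamma$, we get
$$\mathbb E\Delta\Phi\le\frac{2\Psi^2}{m-1},\qquad \mathbb E\Delta\Gamma\le\frac{6\Gamma}{m-1}.$$

Next, $\Delta\Psi=b\,\varphi(a,b)/n$, where
$$\varphi(a,b)=\frac{(a+b)^{3/2}-a^{3/2}-b^{3/2}}b .$$
This function increases in $a$. It decreases in $b$, because its numerator is concave in $b$ and vanishes at $0$. In particular $\varphi\le\frac32\sqrt a$. Moreover,
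$$\varphi(a,b)\le(2^{3/2}-2)\sqrt a+(\sqrt a-\sqrt b)_+ .$$
For $b\ge a$ this follows from $\varphi(a,b)\le\varphi(a,a)$. For $b<a$ it follows from $((a+b)^{3/2}-a^{3/2})/b\le(2^{3/2}-1)\sqrt a$, which holds by convexity. Using (1) and $\mathbb E(\sqrt{S'}-\sqrt S)_+\le\sqrt{W/2}$, we obtain
$$\mathbb E\Delta\Psi\le\frac{0.83\Psi+\sqrt{W/2}}{m-1},\qquad \mathbb E(\Delta\Psi)^2\le\frac{9\Gamma}{4n(m-1)}.$$

Let $V=\Phi+\frac14\Psi^2=\frac54\Psi^2+W$. Since $\Psi\sqrt{2W}\le0.14\Psi^2+4W$,
$$(m-1)\,\mathbb E\Delta V\le2\Psi^2+\tfrac14(1.8\Psi^2+4W)+\frac\Gamma n\le1.96V+\frac\Gamma n.$$

Now remove the conditioning. The recurrence for $\Gamma$ gives $\mathbb E\Gamma=O(\epsilon^{-6})=o(n)$ throughout, and $V\ge1$. So each insertion multiplies $\mathbb EV$ by at most $1+1.97/(m-1)$. The product of these factors is $O(\epsilon^{-1.97})$. ∎

*Proof of Theorem 1.1.* An insertion examines only the runs containing its two hashes, so its expected time is $O(\mathbb E\Phi)$.

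For queries, fix a key $u$ and let $j$ be one of its hashes. As in [ABKS26], compare the table with the one obtained by omitting $u$. Once $u$ is inserted, the true table has the same occupied slots plus one extra slot $e$. This relation persists. If the smaller table next fills a slot other than $e$, the true table fills the same slot. Otherwise the smaller table catches up and the true table gains a new extra slot.

In the smaller table, $j$ is an independent uniform slot. The true run containing $j$ lies within the smaller table's run containing $j$ and its two neighbors. If $r_1,r_2,\dots$ are the smaller table's run lengths, these three runs have mean total length
$$\sum_ir_i(r_{i-1}+r_i+r_{i+1})/n\le3\Phi .$$

By (B3), inserting another key raises $D(j)$ by at most one, and only if one of its hashes lies in the run containing $j$. Hence
$$\mathbb ED(j)\le1+\sum_{m>\epsilon n}O\!\left(\frac{(n/m)^{1.97}}n\right)=O(\epsilon^{-0.97}),$$
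and (B2) finishes the proof. ∎

## 5 A Two-Choice Algorithm With Logarithmic Queries

In this section we prove Theorem 1.2.

### 5.1 The Algorithm

Let $m_k=\lfloor n/2^k\rfloor$. **Round** $k\ge1$ consists of the $N_k=m_{k-1}-m_k$ insertions that reduce the number of free slots to $m_k$. Put $\sigma_k=N_{k+1}/(2n)$. Only rounds with $m_k\ge1$ matter, and for these $N_k/4\le N_{k+1}\le m_k$.

Round $k$ has a weight function $w_k$ on the slots, with values in $\{\frac12,1,\frac32\}$ and average $1$. Initially $w_1\equiv1$. A key $u$ chooses $h_1$ with probability
$$\frac{1+w_k(h_1(u))-w_k(h_2(u))}2,$$
and is inserted as in (B3). Each of its two hashes contributes $w_k(j)/(2n)$ to $\Pr[h(u)=j]$, so this probability is $w_k(j)/n$.

At the end of the round, let $c_k(j)$ count its keys with hash $j$. Define the cumulative error $S_k$ by $S_k(0)=0$ and
$$S_k(j)-S_k(j-1)=c_k(j)-N_kw_k(j)/n .$$
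The increments sum to zero over a period, so $S_k$ is periodic. Set
$$T_k(j)=\min_{i\in\mathbb Z}\big(\lfloor S_k(i)/\sigma_k\rfloor+|i-j|\big),\qquad w_{k+1}(j)=1-\frac{T_k(j)-T_k(j-1)}2 .$$
The function $T_k$ is periodic with increments in $\{-1,0,1\}$, so $w_{k+1}$ is a valid weight function.

This update takes $O(n)$ time and $O(n)$ bits. Mark the keys of the current round, and read $S_k$ off the sorted table. A rightward pass computes the minimum over $i\le j$, and a leftward pass then computes $T_k$; each goes twice around the table. The intermediate function is periodic and rises by at most one per step, so its increments fit in $O(n)$ bits in unary.

### 5.2 Analysis

The next round cancels the part $\sigma_kT_k$ of the error. The part that remains is $R_k=S_k-\sigma_kT_k\ge0$.

**Lemma 5.1.** *At the end of round $K$, every slot $j$ satisfies $D(j)\le1+\sum_{k\le K}R_k(j)$.*

*Proof.* Let $a<j$ be the last free slot before $j$, and put $T_0=0$. The number of round-$k$ keys with hash in $(a,j]$ is
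$$\frac{N_k}n(j-a)-\sigma_{k-1}\big(T_{k-1}(j)-T_{k-1}(a)\big)+S_k(j)-S_k(a).$$
Summing over $k\le K$ gives
$$\Big(1-\frac{m_K}n\Big)(j-a)+\sigma_K\big(T_K(j)-T_K(a)\big)+\sum_{k\le K}\big(R_k(j)-R_k(a)\big).$$
This is at most $j-a+\sum_kR_k(j)$, because $\sigma_K\le m_K/n$ and $R_k(a)\ge0$. Exactly $j-a-1$ of these keys sit before slot $j$, and the others make up $D(j)$. ∎

**Lemma 5.2.** *If $j$ is either hash of a fixed key $u$, then $\mathbb ER_k(j)=O(1)$.*

*Proof.* Condition on $j$ and on the earlier rounds, and write $\sigma=\sigma_k$. For an interval $I$, let $Z(I)=\sum_{i\in I}c_k(i)$, and let
$$\mu(I)=\sum_{i\in I}N_kw_k(i)/n\le12\sigma|I| .$$
If $u$ belongs to round $k$, resampling its hash changes each count by at most one. So we may treat $Z(I)$ as binomial with mean $\mu(I)$. By the definition of $T_k$,
$$R_k(j)\le\sigma+\max_I\big(|Z(I)-\mu(I)|-\sigma|I|\big),$$
where $I$ ranges over intervals of length at most $n$ that end at $j$ or start at $j+1$.

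Adding at most $\lceil1/\sigma\rceil$ slots to $I$ changes $\mu(I)$ and $\sigma|I|$ by $O(1)$, and $Z$ is monotone. At an additive cost of $O(1)$, we may therefore consider only the lengths $i\lceil1/\sigma\rceil$ and $n$. Length $n$ contributes nothing. For length $i\lceil 1/\sigma\rceil$, a Chernoff bound gives
$$\Pr\big[|Z(I)-\mu(I)|\ge\sigma|I|+t\big]\le2e^{-\Omega(i+t)} .$$
Integrating over $t\ge0$ and summing over $i$ proves the lemma. ∎

*Proof of Theorem 1.2.* Load factor $1-\epsilon$ is reached by the end of round $K=O(1+\log\epsilon^{-1})$, and backlogs only grow. The two lemmas and (B2) give expected query time $O(K)$.

By (B3), the insertions take total time $O(\sum_jD(j))$. This has expectation $O(nK)$, by the lemmas applied to a key that is never inserted. The weight updates also cost $O(nK)$. Charging $O(n/m)$ to an insertion with $m$ free slots collects $\Omega(n)$ per completed round, which pays for both. Within the first round, Fact 3.1 applies. ∎

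## 6 A Two-Choice Algorithm With One Eviction, and With $O(1)$ Queries

In this section we prove Theorem 1.3.

### 6.1 The Algorithm

Draw an integer $M$ uniformly from $(n/2,n]$, and put
$$L_k=64^k,\qquad m_k=\lfloor M/L_k^2\rfloor .$$

**Phase 1: Ordinary insertions.** The first $N=n-m_1$ keys are inserted by ordered linear probing with $h_1$. They are marked **fresh**.

**Phase 2: Gates and scans.** **Round** $k\ge1$ consists of the insertions made while $m_{k+1}<m\le m_k$. Writing $L=L_k$, throughout the round we have
$$L\le\sqrt{n/m}\qquad\text{and}\qquad \frac n{mL}\le2^{13}L.\tag{2}$$

The **gates** of the round are the slots $L,2L,\dots,\lfloor n/L\rfloor L$. We maintain the invariant that *every free slot is a gate*. In particular, no two free slots are adjacent.

To establish the invariant, the round's first insertion begins with a **sweep**. It finds the free slots by inspecting the previous round's gates, or all slots if $k=1$. It then takes in turn each free slot $f$ that is not a gate, and moves it to the nearest occupied gate $g$ on its left. To do so, it moves each key in $[g,f)$ to the next occupied slot, and the last of them to $f$. Such a gate exists because there are more than $m_k$ gates.

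The **targets** of a free gate $g$ are the $L$ slots in $(g-L,g]$. One probe decides whether a slot is a target. A key $u$ with $p=h_1(u)$ is inserted as follows.

1. **Scan.** Walk right from slot $p$. For each fresh key $z$ with hash at least $p$, remove its fresh mark and test whether $h_2(z)$ is a target. Stop at the first success, and call that key the **victim**.
2. **Replace.** Write $u$, using $h_1$ and not marked fresh, into the victim's slot. Restore order.
3. **Land.** Write the victim $z$, now using $h_2$, into the free gate that has $h_2(z)$ as a target. Restore order.

**A remark on failures.** The algorithm gives up if a scan runs out of fresh keys. It also gives up if a displacement reaches $n$, since displacements are read modulo $n$. From then on it treats the array as unsorted and spends $O(n)$ time per operation. We will see that this happens with probability $O(1/n)$, so it adds $O(1)$ to each expected time. The process we analyze stops at the first kind of failure and ignores the second.

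**Analysis overview.** Round $k$ has at most $n/L_k^2$ insertions. We will show that each one adds $O(L_k)$ to the expected total displacement, and that the sweep adds $O(n/L_k)$. The sum over all rounds is $O(n)$.

### 6.2 Analysis

We condition on $M$ until the last step of the proof, and we may assume that the table is eventually filled. Number the Phase 2 insertions by $t$. Let $p_t$ be the first hash of the new key, $L(t)$ the gate spacing, and $s_t=mL(t)/n$ the fraction of slots that are targets.

The sum of $1/m$ over a round is at most $1+\ln4096$. Therefore
$$\sum_t\frac1{s_t}\le\sum_{k\ge1}\frac{n(1+\ln4096)}{L_k}\le0.15n,\qquad \sum_tL(t)\le\sum_{k\ge1}\frac n{L_k}\le n.\tag{3}$$

List the second hashes in the order in which they are tested. No insertion reads a second hash before its test, and none is tested twice. So the list consists of independent uniform values, independent of all first hashes. Pad it with further such values, and let the free slots keep evolving according to the list even if the process stops. Three facts follow.

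- **(F1)** The numbers $G_t$ of tests made by the insertions are independent geometric variables with success probabilities $s_t$. They are independent of all first hashes.
- **(F2)** Given the past, the successful value is a uniform target. Hence each insertion fills a uniformly random free slot.
- **(F3)** The free slots and the successful values are determined by Phase 1 and the list. Hence they are independent of the $p_t$.

We first bound the cost of the sweeps.

**Lemma 6.1.** *In the sweep of round $k$, the free slots move an expected total distance of $O(n/L_k)$.*

*Proof.* Write $L=L_k$. A **cell** is the interval from a gate up to, but not including, the next gate. It has fewer than $2L$ slots. So a free slot that passes exactly $r$ gates moves less than $2L(r+1)$.

Suppose the free slot $f$ passes at least $r\ge1$ gates, and let $g$ be the $r$-th gate to its left. At that moment, the maximal sequence of consecutive free gates from $g$ rightward has some length $\ell\ge r$. No free slot has crossed the occupied gate that follows this sequence. Hence:

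$(*)$ For some $\ell\ge r$, the $\ell$ cells starting at $g$ held at least $\ell$ free slots other than $f$ when the sweep began.

Let $k\ge2$. Condition on the free slots just after the previous sweep, and on $f$ being one of those that survive. By (F2), the survivors form a uniform subset of size $m_k\le m_{k-1}/4096$. A cell contains at most $128$ old gates. So $(*)$ has probability at most
$$\sum_{\ell\ge r}\binom{128\ell}{\ell}4096^{-\ell}\le\sum_{\ell\ge r}\Big(\frac e{32}\Big)^\ell\le2^{-r}.$$
Each of the $m_k\le n/L^2$ survivors therefore moves $O(L)$ in expectation.

Let $k=1$. If $(*)$ holds, let $I$ be the interval from $g$ to the last free slot in those cells, so that $r\le|I|\le128\ell$. At the end of Phase 1, every key hashing into $I$ is stored in $I$. Thus $I$ received at most $|I|-\ell\le(1-\frac1{128})|I|$ hashes, whereas the mean is at least $(1-\frac1{4096})|I|$. A Chernoff bound, summed over $|I|\ge r$, shows that $(*)$ has probability $O(e^{-\Omega(r)})$. Summing over $r$ and over all $n$ slots $f$ gives $O(n)=O(n/L_1)$. ∎

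Next we bound the scans. Let $X_t=h_1(z)-p_t$, where $z$ is the victim of insertion $t$. Set $X_t=n$ if the scan runs out of fresh keys, and $X_t=0$ if the process has already stopped.

**Lemma 6.2.** *There is a constant $c>0$ such that, for all $t,t'$ and $r\ge1$,*
$$\Pr[X_t\ge r\mid p_t,p_{t'}]=O\big(e^{-cr/L(t)}\big).$$

*Proof.* Write $p=p_t$, $L=L(t)$ and $\lambda=2^{-14}/L$. For an interval $I$, let $Y(I)$ be the number of Phase 1 keys with first hash in $I$. Let $Z(I)$ be the sum of $G_i$ over those $i\le t$ with $p_i\in I$.

For $i\le t$, (2) gives $\lambda\le s_i/2$, and so
$$\mathbb Ee^{\lambda G_i}=\frac{s_i}{s_i-1+e^{-\lambda}}\le\frac{s_i}{s_i-\lambda}\le1+\frac{2\lambda}{s_i}\le2.$$
The two conditioned insertions contribute a factor of at most $4$. By (F1) and (3), for any intervals $I,J$ of length at most $n$,
$$\mathbb Ee^{\lambda Z(J)}\le4\prod_{i\le t}\Big(1+\frac{|J|}n\cdot\frac{2\lambda}{s_i}\Big)\le4e^{0.3\lambda|J|},$$
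$$\mathbb Ee^{-\lambda Y(I)}\le e^{-(1-e^{-\lambda})N|I|/n}\le e^{-0.9\lambda|I|}.$$
Since $Y$ and $Z$ are independent, Markov's inequality gives
$$\Pr[Z(J)\ge Y(I)]=O(e^{-0.6\lambda|I|})\qquad\text{whenever }|J|\le|I|+L.\tag{4}$$

Now suppose $X_t\ge r$. After the scan, no fresh key has its hash in $[p,p+r)$. Extend this interval leftward to a maximal interval $H=[p-a,p+r)$ with the same property and of length at most $n$.

Either $H$ is the whole table, or a fresh key has hash $p-a-1$, in which case no scan has entered $H$ from outside. In both cases, every Phase 1 key hashing into $H$ was tested by a scan that started in $H$. Hence $Z(H)\ge Y(H)$.

Let $i=\lfloor a/L\rfloor$. Then $Z(J_i)\ge Y(I_i)$, where
$$I_i=[p-iL,\,p+r),\qquad J_i=[p-(i+1)L,\,p+r),$$
and $J_i$ is cut to length $n$ if necessary. Sum (4) over $i\ge0$. Since $\lambda L$ is a constant, the sum is $O(e^{-0.6\lambda r})$. ∎

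These two lemmas control the backlog. By (B4), restoring order does not change $D$. Every other step of Phase 2 adds one to $D$ on an interval:

- moving a free slot from $f$ to $g$ adds $(g,f]$;
- replacing the victim adds $[p_t,p_t+X_t)$;
- landing the victim $z$ at gate $g$ adds $[h_2(z),g]$, which has at most $L(t)$ slots.

So $D$ never decreases from one step to the next. Let $D^*$ be its final value.

**Lemma 6.3.** *Let $j$ be either $p_{t'}$ for some $t'$, or an independent uniform slot. Then $\mathbb ED^*(j)=O(1)$. In particular, $\mathbb E\sum_{j=1}^nD^*(j)=O(n)$.*

*Proof.* Consider the intervals from Phase 1, from the sweeps and from the landings. Their expected total length is $O(n)$, by Fact 3.1, Lemma 6.1 and (3). By (F3) they are independent of the uniform slot $j$, so they contribute $O(1)$.

If $j=p_{t'}$, the replacement in insertion $t'$ contributes at most one. For any other insertion $t$, the distance $(j-p_t)\bmod n$ is uniform, and the replacement covers $j$ only if $X_t$ exceeds this distance. By Lemma 6.2, this has probability
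$$\frac1n\sum_{r\ge1}O\big(e^{-cr/L(t)}\big)=O\big(L(t)/n\big).$$
By (3), these probabilities sum to $O(1)$. ∎

*Proof of Theorem 1.3.* Fact 3.1 covers all operations in Phase 1, so consider Phase 2.

**Queries.** There are three kinds of key.

- An absent key has uniform hashes independent of the table. Lemma 6.3 and (B2) give expected time $O(1)$.
- The key added by insertion $t$ uses the hash $p_t$ forever. Lemma 6.3 and (B2) again give $O(1)$.
- The $N\ge n/2$ keys of Phase 1 are exchangeable. Indeed, the table after Phase 1 does not depend on their insertion order, and Phase 2 treats them symmetrically. By (B1) and Lemma 6.3, each has expected displacement $O(n)/N=O(1)$.

**Insertions.** Consider insertion $t$, and write $p=p_t$ and $L=L(t)$. Let $C$ be the number of stored keys with hash in $(p,p+X_t]$. By (B2) and (B4), Steps 1 and 2 take time $O(1+D(p)+C)$, and $\mathbb ED(p)=O(1)$.

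To bound $C$, let $C_i$ count the hash values of earlier keys, under both functions, in $(p+iL,\,p+(i+1)L]$. This variable is binomial with mean at most $2L$. By Cauchy–Schwarz and Lemma 6.2,
$$\mathbb EC\le\sum_{i\ge0}\sqrt{\Pr[X_t>iL]\cdot\mathbb EC_i^2}=O(L).$$

Step 3 takes time $O(L+D(h_2(z)))$. By (F2), $h_2(z)$ is uniform over the $s_tn$ targets, given the table before the insertion. Step 2 raises any backlog by at most one. Hence
$$\mathbb ED(h_2(z))\le1+\frac{\mathbb E\sum_jD^*(j)}{s_tn}=O(1/s_t)=O(L).$$
By (2), the three steps take expected time $O(\epsilon^{-1/2})$.

**Failures.** Since $L(t)\le\sqrt n$, Lemma 6.2 with $r=n$ shows that some scan runs out of fresh keys with probability $O(ne^{-c\sqrt n})$.

Suppose instead that some key $u$ reaches displacement $n$. Because the table is ordered, any key in slot $h(u)+i$, for $0\le i<n$, has displacement at least $i$. At least half of these slots are occupied, so $\sum_jD^*(j)=\Omega(n^2)$. By Lemma 6.3 and Markov's inequality, this has probability $O(1/n)$.

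**Sweeps.** Given $M$, the sweep of round $k$ takes expected time $O(n/L_k)$ by Lemma 6.1. Now average over $M$. The insertion made with $m$ free slots performs this sweep only if $m_k=m$. That event requires $L_k\le\sqrt{n/m}$, and it has probability at most $2L_k^2/n$. The expected time this insertion spends on sweeps is therefore
$$\sum_{k\,:\,L_k\le\sqrt{n/m}}\frac{2L_k^2}n\cdot O\Big(\frac n{L_k}\Big)=O\big(\sqrt{n/m}\big)=O(\epsilon^{-1/2}).\qquad∎$$
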